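\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{step}{Step}

\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\Ga}{\Gamma}
\newcommand{\dalb}{\delta_{\rm alb}}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Pic}{Pic}
\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}

\title[The canonical degree of Albanese defective curves]{An elementary proof of the bound on the canonical degree of Albanese defective curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mendes Lopes and Pardini bounded the canonical degree of a curve that does not generate the Albanese variety of a minimal surface of general type. Their proof relies on the Severi inequality and on the freeness of the bicanonical system. We prove the same theorem without either result, by a short count based on the Hurwitz formula and the index theorem. We also give an example in which their bound $4K_S^2+2g-2$ is attained.
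\end{abstract}

\maketitle

\section{Introduction}

Consider an irreducible curve $C$ on a surface $S$ with Albanese map $a\colon S\to\Alb(S)$. The differences of points of $a(C)$ generate an abelian subvariety $\langle a(C)\rangle$ of $\Alb(S)$. Following \cite{MP}, we call its codimension the {\em Albanese defect} $\dalb(C)$ of $C$, and we call $C$ {\em Albanese defective} when this number is positive.

The purpose of this note is to give a simpler proof of the following result of Mendes Lopes and Pardini \cite[Theorem 1.1]{MP}.

\begin{thm}\label{main}
Let $C$ be an irreducible Albanese defective curve of geometric genus $g$ on a minimal surface of general type $S$ of irregularity $q\ge 2$.
\begin{enumerate}
\item If $\dalb(C)\ge 2$, then $K_SC\le K_S^2-\dalb(C)$.
\item If $\dalb(C)=1$, then $C$ lies in a fibre of a fibration $f\colon S\to B$ with $g(B)=1$, and $K_SC\le 4K_S^2+2g-2$.
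\end{enumerate}
\end{thm}

The hard part is the inequality in (ii). For elliptic curves it is due to Lu \cite{Lu}. He takes the canonical divisor $G$ defined by a wedge of two $1$-forms and counts the ramification of its components over $B$. To add up the resulting estimates he needs a detailed study of the trees of rational curves in $G$ and of their multiplicities \cite[\S\S 2, 4]{Lu}. The proof in \cite{MP} works for every $g$ and replaces this study by two substantial theorems. When $C$ is a multiple component of its fibre, it uses the freeness of $|2K_S|$. When $C$ is a simple component of a singular fibre, it estimates the topological Euler characteristic of that fibre and then applies the Severi inequality \cite{Pa}.

Here we return to the divisor $G$ and to the ramification count, both of which we take from Lu \cite[Proposition 3.2]{Lu}, and we show that nothing needs to be known about the configuration of $G$. The main new point is Lemma \ref{index}, (ii): the $-2$-curves are dealt with all at once by applying the index theorem to $\Ga+\frac12N$, where $\Ga$ is a component of $G$ and $N$ is a sum of $-2$-curves meeting $\Ga$. Adjunction takes care of the other vertical curves, and the term $2g-2$ arises as the number of zeros of a $1$-form on $C$. So (ii) follows from adjunction, the Hurwitz formula and the index theorem, with no distinction of cases.

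For (i) and for the construction of $f$ we follow the outline of \cite{MP}, which goes back to \cite{Lu}. As in \cite{MP}, we quote Arakelov's classical inequality in one subcase of (i); the inequality $K_S^2\ge 2p_g(S)$, also used there, is not needed.

\medskip
The coefficient $4$ in (ii) was expected to be sharp or nearly so in \cite{Lu}, and was suspected to be too large in \cite{MP}. Our count suggests how to attain it, and we do so in \S\ref{sec:examples}. That section is not used in the proof.

\medskip
\noindent{\bf Notation and conventions:}
We work over $\mathbb C$. Throughout, $S$ is a smooth minimal projective surface of general type and $K:=K_S$. Thus $K$ is nef, $K^2>0$, and the irreducible curves of canonical degree $0$ are the $-2$-curves. Numerical equivalence is written $\equiv$. Fibrations have connected fibres and $1$-forms are global and holomorphic. For an irreducible curve $\Ga$ we write $g(\Ga)$ for the geometric genus, so that $2g(\Ga)-2\le K\Ga+\Ga^2$ by adjunction. The restriction $\omega|_\Ga$ of a $1$-form $\omega$ means its pull back to the normalization of $\Ga$.

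\section{Preliminaries}

We use Arakelov's theorem in the following form.

\begin{prop}[{\cite[Corollaire]{Be}}]\label{arakelov}
If $S$ is fibred over a smooth curve of genus $b$ and the general fibre has genus $h\ge 2$, then $K^2\ge 8(b-1)(h-1)$.
\end{prop}

The next two lemmas rest on the Hodge index theorem: the intersection form is negative definite on the orthogonal complement of $K$ in $H^{1,1}(S,\mathbb R)$.

\begin{lem}\label{index}
Let $\Ga$ be an irreducible component of a divisor $G\in|K|$.
\begin{enumerate}
\item If $\Ga\ne G$, then $g(\Ga)\le K\Ga$.
\item If $N$ is a (possibly empty) sum of distinct $-2$-curves different from $\Ga$, then $4g(\Ga)-4+\Ga N\le 4K\Ga$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $K$ is nef, $0\le K\Ga\le K^2$. So for every $\mathbb Q$-divisor $D$ with $KD=K\Ga$ the index theorem gives
\begin{equation}\label{hodge}
D^2\le \frac{(K\Ga)^2}{K^2}\le K\Ga,
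\end{equation}
and $D^2=K\Ga$ is possible only for $D\equiv 0$ or $D\equiv K$.

(i) Take $D=\Ga$. Both $\Ga$ and $G-\Ga$ are effective and nonzero, so $\Ga^2<K\Ga$. By adjunction $2g(\Ga)-2<2K\Ga$.

(ii) We may discard the components of $N$ disjoint from $\Ga$. Then $N$ has at most $\Ga N$ components, so $N^2\ge -2\Ga N$. For $D=\Ga+\frac12N$, inequality \eqref{hodge} gives
\[
K\Ga\ge \Ga^2+\Ga N+\tfrac14N^2\ge \Ga^2+\tfrac12\Ga N.
\]
Hence $4g(\Ga)-4\le 2K\Ga+2\Ga^2\le 4K\Ga-\Ga N$.
\end{proof}

The second lemma is well known.

\begin{lem}\label{forms}
Let $\omega\neq 0$ be a $1$-form on $S$.
\begin{enumerate}
\item Every $G\in|K|$ has a component $\Ga$ with $\omega|_\Ga\ne 0$.
\item If $\omega$ restricts to $0$ on a smooth fibre of a fibration of $S$ over a curve, then it restricts to $0$ on every component of every fibre.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\eta\in H^{1,1}(S,\mathbb R)$ be the class of $i\omega\wedge\bar\omega$. For every irreducible curve $\Ga$ we have $\eta\Ga\ge 0$, with equality if and only if $\omega|_\Ga=0$. This gives (ii), because all fibres are homologous. Moreover $\eta\ne0$ and $\eta^2=0$, so $\eta K\ne 0$ by the index theorem. This gives (i).
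\end{proof}

\section{The proof of Theorem \ref{main}}\label{sec:proof}

Put $\delta:=\dalb(C)$ and $A_C:=\Alb(S)/\langle a(C)\rangle$. The induced map $a_C\colon S\to A_C$ is not constant and sends $C$ to a point. Let $U$ be the space of $1$-forms $\omega$ on $S$ with $\omega|_C=0$. Since $\langle a(C)\rangle$ is the image of the Jacobian of the normalization of $C$, we have $U=a_C^*H^0(\Omega^1_{A_C})$ and $\dim U=\delta$.

\begin{step}{\em If $\dim a_C(S)=2$, then $KC\le K^2-\delta$.}\smallskip\\
There are $\alpha,\beta\in U$ with $\alpha\wedge\beta\ne0$. Both forms annihilate the tangent lines to $C$, so the divisor $G\in|K|$ of $\alpha\wedge\beta$ contains $C$. Let $\Ga_1,\dots,\Ga_r$ be the other components of $G$. By Lemma \ref{forms}, (i), no nonzero form of $U$ restricts to $0$ on all the $\Ga_i$. Together with Lemma \ref{index}, (i), this gives
\[
\delta\le\sum g(\Ga_i)\le\sum K\Ga_i\le K^2-KC.
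\]
\end{step}

In the remaining steps $a_C(S)$ is a curve, as is always the case for $\delta=1$. Let $f\colon S\to B$ be the fibration given by the Stein factorization of $a_C$, and let $F$ be the fibre containing $C$, taken with its multiplicities. We have $U\subseteq f^*H^0(\Omega^1_B)$ because $a_C$ factors through $f$, and the opposite inclusion holds because $f$ contracts $C$. Therefore $g(B)=\delta$.

\begin{step}\label{st:ar}{\em If $\delta\ge2$, then $KC\le K^2-\delta$.}\smallskip\\
The general fibre has genus $h\ge2$ and $KC\le KF=2h-2$. Proposition \ref{arakelov} reads $K^2\ge 4(\delta-1)KF$, so $K^2-KC\ge(4\delta-5)KF\ge\delta$.
\end{step}

\begin{step}\label{st:main}{\em If $\delta=1$, then $KC\le 4K^2+2g-2$.}\smallskip\\
Let $\alpha$ be the pull back of a nonzero $1$-form of the elliptic curve $B$. Since $q\ge2$, there is a $1$-form $\beta$ with $\beta|_C\ne0$. By Lemma \ref{forms}, (ii), $\beta$ has nonzero restriction to the smooth fibres, so $\alpha\wedge\beta\ne0$. Write the divisor of $\alpha\wedge\beta$ as $H+V\in|K|$, where the components of $H$ dominate $B$ and those of $V$ lie in fibres. Write also
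\[
F_{\rm red}=C+N+T,
\]
where $N$ consists of $-2$-curves and the components of $T$ have positive canonical degree. Finally, let $C^\circ\subseteq C$ be the (possibly empty) set of points at which $f$ is a submersion. For an effective divisor $D$ not containing $C$, let $(DC)^\circ$ be the sum of the local intersection numbers $(DC)_p$ over $p\in C^\circ$.

Let $\Ga$ be a component of $H$ with normalization $\tilde\Ga$. Then $\Ga F$ is the sum of the ramification indices $e_x$ of $\tilde\Ga\to B$ at the points $x$ lying over $f(C)$. If $e_x\ge2$, then $e_x\le2(e_x-1)$, so by the Hurwitz formula these points contribute at most $4g(\Ga)-4$ in total. If $e_x=1$, then $f$ is a submersion at the image of $x$ in $S$, which therefore lies on $N$, on $T$ or on $C^\circ$. Hence
\[
\Ga F\le 4g(\Ga)-4+\Ga N+\Ga T+(\Ga C)^\circ\le 4K\Ga+\Ga T+(\Ga C)^\circ,
\]
where the second inequality is Lemma \ref{index}, (ii). Summing over the components of $H$ with their multiplicities, we get
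\[
KC+KT\le KF=HF\le 4KH+HT+(HC)^\circ .
\]
Since $KT=HT+VT$, it follows that
\begin{equation}\label{count}
KC\le 4KH-VT+(HC)^\circ .
\end{equation}

It remains to bound the last two terms. Let $\Theta$ be a component of $V$. If $\Theta$ is not contained in $T$, then $-\Theta T\le0\le 3K\Theta$. If it is, then $K\Theta\ge1$ and, $T$ being reduced, adjunction gives $-\Theta T\le-\Theta^2\le K\Theta+2\le3K\Theta$. Thus
\[
-VT\le 3KV.
\]

At a point $p\in C^\circ$ choose local coordinates $z,w$ such that $\alpha=dz$ and $C=\{z=0\}$, and write $\beta=u\,dz+v\,dw$. Then $v$ is a local equation of $H+V$ and $\beta|_C=v(0,w)\,dw$. So $(HC)_p$ is at most the order of vanishing of $\beta|_C$ at $p$. The nonzero form $\beta|_C$ has $2g-2$ zeros, hence
\[
(HC)^\circ\le 2g-2.
\]

Now \eqref{count} gives $KC\le 4KH+3KV+2g-2\le 4K^2+2g-2$, and Theorem \ref{main} is proved. \qed
\end{step}

\begin{rem}
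Proposition \ref{arakelov} can be avoided unless $\delta=q$, that is, unless $f$ is the Albanese pencil. Indeed, suppose that $\delta<q$ in Step \ref{st:ar} and choose $\alpha$ and $\beta$ as in Step \ref{st:main}. The divisor of $\alpha\wedge\beta$ contains the $2\delta-2$ fibres over a canonical divisor of $B$, so $K^2-KC\ge(2\delta-3)KF\ge4\delta-6\ge\delta$.
\end{rem}

\section{Examples}\label{sec:examples}

We look at the count of Step \ref{st:main} in two opposite situations. In the first, all of $KC$ comes from $-2$-curves. In the second, all of it comes from ramification.

\begin{ex}[The contribution of the $-2$-curves]
In \cite[Example 4.2]{MP}, $E$ is an elliptic curve, $S$ is the minimal resolution of a double cover of $E\times E$ branched on the four curves $\{x_i\}\times E$ and $E\times\{x_i\}$, $i=1,2$, and $C$ is a smooth elliptic curve lying over the diagonal. Here $T=0$ and $N$ is the sum of the two $-2$-curves over the points $(x_i,x_i)$. The divisor $H$ is the sum of the four ramification curves, which are sections of $f$ disjoint from $C$. So $KC=HN=4$.
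\end{ex}

\begin{ex}[An elliptic curve with $KC=4K^2$]
The count suggests looking for a surface on which $H$ is smooth, is branched over a single point of $B$, and has only ramification indices $2$ over that point.

Let $B$ be an elliptic curve. Send standard free generators of $\pi_1(B\setminus\{0\})$ to the permutations $(123)$ and $(234)$. These generate the alternating group, and their commutator is a product of two disjoint transpositions. We obtain a smooth curve $D_0$ of genus $2$ and a cover $\varphi\colon D_0\to B$ of degree $4$ with $\varphi^*(0)=2P+2Q$. Embed $D_0$ in its Jacobian $J=\mathbb C^2/\Lambda$ with $P$ as origin, and let $E_0$ be the kernel of the homomorphism $J\to B$ extending $\varphi$. The monodromy group is primitive, so $\varphi$ factors through no nontrivial \'etale cover of $B$ and $E_0$ is connected. The curves $D_0$ and $E_0$ meet only at $P$ and $Q$, with multiplicity $2$ at each.

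Since $D_0E_0=4$ is even, $H_1(E_0,\Z/2)$ is a Lagrangian plane in $\Lambda/2\Lambda$ for the symplectic form defined by $D_0$. Let $\Lambda'\subset\Lambda$ be the preimage of a complementary Lagrangian plane, and let $D$ and $E$ be the preimages of $D_0$ and $E_0$ under the isogeny $A:=\mathbb C^2/\Lambda'\to J$, which has degree $4$. Then $D$ is smooth and ample, $D^2=8$, and $DE=16$. The curve $E$ is connected, because $\Lambda'+H_1(E_0,\Z)=\Lambda$, and $D|_E=2Z$ for a divisor $Z$ on $E$.

The symplectic form is even on $\Lambda'$, so $D\in|2L|$ for some $L\in\Pic(A)$. The restriction map $\Pic^0(A)[2]\to\Pic^0(E)[2]$ is onto, because $H_1(E,\Z)$ is a direct summand of $H_1(A,\Z)$. Hence we can choose $L$ so that the $2$-torsion bundle $L|_E(-Z)$ is not trivial.

Let $\pi\colon S\to A$ be the double cover determined by $L$ and $D$. Then $K=\pi^*L$ is ample, $K^2=2L^2=4$ and $q=2$. The normalization of $C:=\pi^*E$ is the connected \'etale double cover of $E$ defined by $L|_E(-Z)$. So $C$ is irreducible, $g=1$, $\dalb(C)=1$, and
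\[
KC=2LE=16=4K^2+2g-2.
\]
In particular, the coefficient $4$ in Theorem \ref{main}, (ii) cannot be lowered.
\end{ex}

\end{document}
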